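\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=7ex}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\lgn}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\mv}{\operatorname{mv}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\m}{\operatorname{m}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\drr}{\,\frac{dr}{r}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Adams inequalities of every order in Gauss space]{Adams inequalities of every order in Gauss space:\\ sharp constants and exact thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

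\begin{abstract}
The optimal constant in the exponential inequality with exponent $\beta$ for any positive power $(-\lgn)^\alpha$ of the Ornstein--Uhlenbeck operator is shown to be $(2/\beta)^\alpha$. For $\beta>1$ the critical inequality depends on the size of the constraint, and the exact threshold is determined. The threshold is new also for $\alpha=1$, where it completes a theorem of Cianchi, Musil and Pick. Extremal functions are shown to exist.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\lgn=\Delta-x\cdot\nabla$ be the Ornstein--Uhlenbeck operator, and let $\gamma_n$ be the standard Gauss measure on $\R^n$. The operator $-\lgn$ is nonnegative and self-adjoint in $L^2(\gamma_n)$, so its powers $(-\lgn)^\alpha$ are defined for every $\alpha>0$. Given $\beta>0$, set $\exp^\beta(t)=e^{t^\beta}$ for $t\ge0$, and let $\Exp^\beta$ be the convex envelope of this function. We ask for which $\theta>0$ and $M>1$ one has
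\begin{equation}\label{main}
 \sup_u\int_{\R^n}\exp^\beta(\theta|u|)\,d\gamma_n<\infty .
\end{equation}
The supremum is taken over the \emph{admissible} functions, namely those $u$ in the domain of $(-\lgn)^\alpha$ for which
\begin{equation}\label{constraint}
 \int_{\R^n}\Exp^\beta\bigl(|(-\lgn)^\alpha u|\bigr)\,d\gamma_n\le M
 \qquad\text{and}\qquad \m(u)=0 .
\end{equation}
Here $\m$ is either the mean value $\mv$ or the median $\med$.

This is the Gaussian version of the problem solved by Moser \cite{Mos} for the gradient and by Adams \cite{Ada} for derivatives of higher order. The case $\alpha=1$ is the subject of the main theorem of Cianchi, Musil and Pick \cite[Theorem~1.1]{CMP}. They prove that the critical value of $\theta$ is $2/\beta$, and that it is allowed for every $M$ if $\beta\le1$. For $\beta>1$ they show that the critical inequality holds for some $M$ and fails for some other $M$, without locating the transition. They obtain maximizers in the critical case when $\beta\le 1$. The same authors treated gradient constraints in \cite{CMP1,CMP2}, and optimal target spaces for $\lgn$ in \cite{CMP3}. A second-order exponential inequality under a logarithmic Sobolev inequality is given in \cite[Section~3.4]{BBBR}. For other powers of $-\lgn$, estimates in Lebesgue and Zygmund spaces can be found in \cite{Fei,BM,FSV,QR}. We know of no earlier sharp form of \eqref{main} with $\alpha\ne1$.

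We show that the critical value of $\theta$ is
\[
 \theta_*=\Bigl(\frac2\beta\Bigr)^\alpha
\]
for every $\alpha>0$, and we determine the critical value of $M$. To describe the latter, let $\beta>1$, let $\phi$ be the density of $\gamma_1$, and set $\Phi(y)=\int_y^\infty\phi$ and
\[
 K_{\mv}(y)=\int_0^y\frac{1-\Phi(s)}{\phi(s)}\,ds,\qquad
 K_{\med}(y)=\int_0^{\max\{y,0\}}\frac{ds}{\phi(s)} .
\]
For $\lambda>0$, the equations
\begin{equation}\label{EL}
 \sgn(f)\,|f|^{\beta-1}e^{|f|^\beta}=\lambda(K_{\m}-\nu),\qquad \int_\R f\,d\gamma_1=0
\end{equation}
determine a number $\nu$ and a function $f=f_{\m,\lambda}$ on $\R$. We shall see that exactly one $\lambda$ satisfies
\begin{equation}\label{crit}
 \lim_{x\to\infty}\biggl(\int_{-\infty}^x f_{\m,\lambda}K_{\m}\,d\gamma_1-\frac\beta2\Bigl(\frac{x^2}2\Bigr)^{1/\beta}\biggr)=0 .
\end{equation}
Denote the corresponding function by $f_{\m}$, and put
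\[
 M_{\m}=\int_\R e^{|f_{\m}|^\beta}\,d\gamma_1 .
\]
These two numbers depend only on $\beta$, and $1<M_{\med}<M_{\mv}<\infty$. Moreover, $\log M_{\mv}\sim\frac1{2(\beta-1)}$ as $\beta\to1^+$, and $\log\log M_{\mv}\sim\beta$ as $\beta\to\infty$. The threshold is
\[
 M_*=\begin{cases}
 M_{\mv}&\text{if $\m=\mv$, or if $\m=\med$ and $\alpha>1$,}\\
 M_{\med}&\text{if $\m=\med$ and $\alpha=1$,}\\
 1&\text{if $\m=\med$ and $\alpha<1$.}
 \end{cases}
\]

\begin{theorem}[Sharp constant and threshold]\label{T1}
Let $n\ge1$, $\alpha>0$ and $M>1$.

\noindent{\rm Part 1.} If $\beta\in(0,1]$, then \eqref{main} holds if and only if $\theta\le\theta_*$.

\noindent{\rm Part 2.} Let $\beta\in(1,\infty)$.
\begin{enumerate}[label={\rm(2.\roman*)}]
\item If $\theta<\theta_*$, then \eqref{main} holds.
\item If $\theta=\theta_*$, then \eqref{main} holds for $M<M_*$ and fails for $M>M_*$. When $\alpha=1$, it also fails for $M=M_*$.
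\item If $\theta>\theta_*$, then \eqref{main} fails.
\end{enumerate}
In each positive case the supremum is bounded independently of $n$. In each negative case the integral diverges for a single admissible function of one variable.
\end{theorem}

For $\alpha=1$ this decides the problem of \cite{CMP} for all values of the parameters. Under the mean value normalization, the threshold depends neither on the dimension nor on the order. Under the median normalization it jumps at $\alpha=1$, and for $\alpha<1<\beta$ the critical inequality fails for every $M>1$.

One might expect the value $M=M_*$ to be excluded for every order. This is false. For $\beta>1$, define
\[
 d_\beta=\int_0^\infty\biggl(\int_\R f_{\mv}(r+y)\,d\gamma_1(y)-\Bigl(\frac{r^2}2\Bigr)^{1/\beta}\biggr)\log r\drr,
 \qquad d'_\beta=d_\beta+(\lgn^{-2}f_{\mv})(0),
\]
where $\lgn$ is inverted on functions with mean value zero.

\begin{theorem}[Behaviour at the threshold]\label{T2}
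Let $n\ge1$, $\beta>1$, $\alpha\ne1$, $\theta=\theta_*$ and $M=M_{\mv}$.
\begin{enumerate}
\item Let $\m=\mv$, or let $\m=\med$ and $\alpha>2$. Then \eqref{main} holds if $(\alpha-1)d_\beta>0$ and fails if $(\alpha-1)d_\beta<0$.
\item Let $\m=\med$ and $\alpha=2$. Then \eqref{main} holds if $d'_\beta>0$ and fails if $d'_\beta<0$.
\item Let $\m=\med$ and $1<\alpha<2$. Then \eqref{main} fails.
\end{enumerate}
Both $d_\beta$ and $d'_\beta$ are negative for $\beta$ close to $1$, are positive for large $\beta$, and vanish for only finitely many $\beta$.
\end{theorem}

Thus, for every $\beta$ outside a finite set, the validity of \eqref{main} is decided for all $n,\alpha,\theta,M$ and both normalizations. At the exceptional values of $\beta$, the only question left open is the one in (i) or (ii), where $M$ equals the threshold.

\begin{theorem}[Existence of maximizers]\label{T3}
The supremum in \eqref{main} is attained whenever Theorem~\ref{T1} or Theorem~\ref{T2} asserts that it is finite.
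\end{theorem}

For $\beta<1$ we also find the largest factor by which the critical integrand can be multiplied; see Theorem~\ref{T4}.

\section{Outline of the approach}

\subsection*{Potentials}
The method of \cite{CMP} starts from a rearrangement estimate for second-order equations. We instead write $u$, up to a constant, as the potential $T_\alpha f$ of $f=(-\lgn)^\alpha u$, and work with the Ornstein--Uhlenbeck semigroup. For $\beta\le1$, hypercontractivity bounds the moments of $u$ precisely enough to reach $\theta_*$. The use of hypercontractivity for potentials goes back to \cite{Fei,BM}, and a splitting of the time integral like ours appears in \cite{QR}.

\subsection*{The threshold}
For $\beta>1$, the largest potentials behave along a ray like
\[
 \frac1{\theta_*}\Bigl(\frac{x^2}2\Bigr)^{1/\beta}
 +\frac{c(f)(\log x)^{\alpha-1}-(\alpha-1)\,d(f)(\log x)^{\alpha-2}}{\Gamma(\alpha)}+\cdots ,
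\]
where $c$ and $d$ are affine functionals independent of $\alpha$. The number $M_{\mv}$ is the value of $M$ at which the maximum of $c$ vanishes. Subtracting the median adds a bounded term, which is negligible for $\alpha>1$ and dominates the logarithmic terms for $\alpha<1$. The maximizers of $c$ are equality cases of Young's inequality, as are the trial functions in \cite{CMP}. To obtain the exact threshold one must also use the condition $\mv(f)=0$, which accounts for the multiplier $\nu$ in \eqref{EL}.

\subsection*{Article structure}
Section~\ref{S3} collects properties of potentials. Sections~\ref{S4} and~\ref{S5} contain the expansion above and the uniform upper bounds. The extremal profiles are studied in Section~\ref{S6}. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S7}, and Theorem~\ref{T3} in Section~\ref{S8}.

\section{Potentials and rearrangements}\label{S3}

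Throughout,
\[
 p=\frac2\beta,\qquad h(r)=\Bigl(\frac{r^2}2\Bigr)^{1/\beta},
\]
so that $\theta_*=p^\alpha$. We write $\|\cdot\|_q$ for the norm in $L^q(\gamma_n)$, and $Z$ for a random vector with law $\gamma_n$. A function on $\R$ is also regarded as a function of the first coordinate in $\R^n$. Unless stated otherwise, constants $C$ may depend on $n,\alpha,\beta,M$.

The semigroup generated by $\lgn$ is $P_tf(z)=\E f(e^{-t}z+\sigma_tZ)$, where $\sigma_t=\sqrt{1-e^{-2t}}$. Nelson's theorem \cite{Nel} and the spectral gap give
\begin{equation}\label{hyper}
 \|P_tf\|_q\le\|f\|_{1+(q-1)e^{-2t}}\quad\text{for } q>1,\qquad
 \|P_tf\|_2\le e^{-t}\|f\|_2\quad\text{if }\mv(f)=0 .
\end{equation}
On functions with mean value zero, the inverse of $(-\lgn)^\alpha$ is
\[
 T_\alpha f=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}P_tf\,dt .
\]
Hence the admissible functions are the functions $T_\alpha f-\m(T_\alpha f)$ with $f$ in
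\[
 \FF_M=\Bigl\{f:\ \mv(f)=0,\ \int_{\R^n}\Exp^\beta(|f|)\,d\gamma_n\le M\Bigr\}.
\]
This set is bounded in $L^q(\gamma_n)$ for each $q<\infty$. It is convex and closed in $L^2(\gamma_n)$, hence weakly compact there. Also,
\begin{equation}\label{medbound}
 |\med(T_\alpha f)|\le2\|T_\alpha f\|_2\le2\|f\|_2\le C(\beta,M)\qquad\text{for }f\in\FF_M .
\end{equation}

\begin{lemma}\label{Lcomp}
The functions $T_\alpha f$ with $f\in\FF_M$ are continuous and uniformly bounded on each ball. If $f_k\in\FF_M$ and $f_k\rightharpoonup f$ in $L^2(\gamma_n)$, then $T_\alpha f_k\to T_\alpha f$ pointwise and $\m(T_\alpha f_k)\to\m(T_\alpha f)$.
\end{lemma}

\begin{proof}
The density of $e^{-t}z+\sigma_tZ$ with respect to $\gamma_n$ is at most $\sigma_t^{-n}e^{|z|^2/2}$. Thus $P_tf_k(z)\to P_tf(z)$, and
\[
 |P_tf(z)|\le\bigl(\sigma_t^{-n}e^{|z|^2/2}\bigr)^{1/q}\|f\|_q .
\]
For $t\le1$, use this with $q>\max\{1,n/(2\alpha)\}$. For $t>1$, apply it with $q=2$ to $P_1(P_{t-1}f)$ and use \eqref{hyper}. Dominated convergence gives the assertions on $T_\alpha f$. A continuous function on $\R^n$ has a unique median, so the medians converge too.
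\end{proof}

In particular, the class of admissible functions is invariant under orthogonal maps and under $u\mapsto-u$.

Let $n=1$, let $f\in L^2(\gamma_1)$ have mean value zero, and set $v=T_1f$ and $H=K_{\mv}-K_{\med}$. Then
\begin{equation}\label{ode}
 \phi(x)v'(x)=\int_x^\infty f\,d\gamma_1,\qquad v(0)=\int_\R fH\,d\gamma_1 .
\end{equation}
The first identity holds because $(\phi v')'=-f\phi$ and $v'\in L^2(\gamma_1)$. For the second, note that $H'$ is bounded, so
\[
 \int_\R fH\,d\gamma_1=\int_\R v'H'\,d\gamma_1=\int_{-\infty}^0v'(1-\Phi)\,dy-\int_0^\infty v'\Phi\,dy=v(0)-\mv(v).
\]

Given $f$ on $\R^n$, let $f^\sharp$ be the non-decreasing function on $(\R,\gamma_1)$ with the same distribution. Part (ii) of the next lemma follows the method of Talenti \cite{Tal}, used in Gauss space in \cite{Bet,CMP3}.

\begin{lemma}\label{Lsym}
Let $f\in\FF_M$.
\begin{enumerate}
\item $\int_{\R^n}\Psi(T_\alpha f)\,d\gamma_n\le\int_\R\Psi(T_\alpha f^\sharp)\,d\gamma_1$ for every convex $\Psi\ge0$.
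\item If $u=T_1f-\med(T_1f)$ and $v=T_1f^\sharp$, then $\gamma_n(|u|>t)\le\gamma_1(|v-v(0)|\ge t)$ for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Borell's inequality \cite{Bor85} states that $\int gP_tf\,d\gamma_n\le\int g^\sharp P_tf^\sharp\,d\gamma_1$ for $f,g\in L^2(\gamma_n)$. Hence
$\int_ET_\alpha f\,d\gamma_n\le\int_y^\infty T_\alpha f^\sharp\,d\gamma_1$ whenever $\gamma_n(E)=\Phi(y)$. Both potentials have mean value zero, so the Hardy--Littlewood--P\'olya majorization principle applies.

(ii) Write $\gamma_n(u>t)=\Phi(y(t))$ on the interval where this measure lies in $(0,1)$. By the Gaussian isoperimetric inequality \cite{Bor75,ST}, the Gauss perimeter of $\{u>t\}$ is at least $\phi(y(t))$. The coarea formula, the Cauchy--Schwarz inequality, and the equation $-\lgn u=f$ tested with $(u-t)_+$ give, for a.e.\ $t$,
\[
 \phi(y)^2\le\phi(y)y'\Bigl(-\frac d{dt}\int_{\{u>t\}}|\nabla u|^2d\gamma_n\Bigr)
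 =\phi(y)y'\int_{\{u>t\}}f\,d\gamma_n\le\phi(y)^2y'v'(y).
\]
The last step uses \eqref{ode}. Thus the non-decreasing function $v\circ y$ has derivative at least $1$ a.e. Since $\med(u)=0$, we have $ty(t)\ge0$. Therefore $v(y(t))-v(0)\ge t$ for $t>0$, and $v(y(t))-v(0)\le t$ for $t<0$. This implies the claim.
\end{proof}

\section{Asymptotic expansions}\label{S4}

For $f$ with mean value zero, $r>0$ and $\sigma\in(0,1]$, set
\[
 F_f(r,\sigma)=\E f(re_1+\sigma Z),\qquad D_f(r)=F_f(r,1)-h(r).
\]
Since $h$ is homogeneous of degree $p$, the substitution $r=xe^{-t}$ yields
\begin{equation}\label{rep}
 R_f(x):=\Gamma(\alpha)\Bigl(T_\alpha f(xe_1)-\frac{h(x)}{\theta_*}\Bigr)
 =\int_0^x\Bigl(\log\frac xr\Bigr)^{\alpha-1}\Bigl[F_f\Bigl(r,\sqrt{1-\tfrac{r^2}{x^2}}\Bigr)-h(r)\Bigr]\drr .
\end{equation}
Moreover,
\begin{equation}\label{shift}
 F_f(r,1)=\int_{\R^n}f(y)(e^{ry_1}-1)e^{-r^2/2}\,d\gamma_n(y),\qquad |F_f(r,1)|\le C\|f\|_2\,r\quad\text{for }r\le1 .
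\end{equation}
A comparison of the densities of $\sigma Z$ and $Z$ shows that
\begin{equation}\label{dens}
 |\E g(\sigma Z)-\E g(Z)|\le C(1-\sigma^2)\,\E\bigl[|g(Z)|(1+|Z|^2)\bigr]\qquad\text{for }\tfrac12\le\sigma^2\le1 .
\end{equation}
For $x\ge e$, write $L=\log x$. Let $w_x(r)=(1-L^{-1}\log r)^{\alpha-1}$ for $0<r\le\sqrt x$, and $w_x(r)=0$ for $r>\sqrt x$. Then, for every $r>0$,
\begin{equation}\label{w}
 L\,|w_x(r)-1|\le C(1+|\log r|)^{\alpha+1},\qquad \lim_{x\to\infty}L\,(w_x(r)-1)=-(\alpha-1)\log r .
\end{equation}
When $\beta>1$, we put $\delta=(2-p)/4>0$ and
\[
 c(f)=\int_0^\infty D_f(r)\drr,\qquad d(f)=\int_0^\infty D_f(r)\log r\drr,\qquad c_x(f)=\int_0^\infty w_x(r)D_f(r)\drr .
\]

Call $f\colon\R\to\R$ a \emph{profile of index} $\omega\ge0$ if $\mv(f)=0$, $|f(y)|\le C(1+|y|)^p$, and
\[
 f(y)=\bigl(\tfrac12y^2-\omega\log y+O(1)\bigr)^{1/\beta}\qquad\text{as }y\to+\infty .
\]
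For instance,
\begin{equation}\label{example}
 \sgn(y)\bigl(\tfrac12y^2-2\log|y|\bigr)^{1/\beta}\chi_{\{|y|>R\}}
\end{equation}
is an odd profile. Given $M>1$, it belongs to $\FF_M$ for large $R$.

\begin{lemma}\label{Lexp}
Let $f$ be a profile of index $\omega$. Then $\theta_*T_\alpha f(x)/h(x)\to1$ as $x\to\infty$. If $\beta>1$, then $c(f)$ and $d(f)$ are finite, and
\begin{equation}\label{exp}
 R_f(x)=L^{\alpha-1}c_x(f)+O(x^{-\delta}),\qquad c_x(f)=c(f)-\frac{(\alpha-1)d(f)+o(1)}L .
\end{equation}
If in addition $\alpha=1$ and $\omega>0$, then $R_f(x)>c(f)$ for large $x$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $f$. Let $g(r)=h(r)-\frac\omega\beta h(r)^{1-\beta}\log r$, so that $f(r)=g(r)+O(r^{p-2})$ for $r\ge\frac12$. Then
\[
 |f(r+z)-g(r)-h'(r)z|\le Cr^{p-2}(1+|z|)^{p+2}\qquad\text{for }r\ge1,\ z\in\R .
\]
This follows from Taylor's formula if $|z|\le r/2$, and from the growth bound otherwise. Taking expectations gives
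\begin{equation}\label{Dtail}
 D_f(r)=-\tfrac\omega\beta h(r)^{1-\beta}\log r+O(r^{p-2})\qquad\text{for }r\ge1 .
\end{equation}
The expectation of an affine function of $\sigma Z$ is independent of $\sigma$. Hence we also obtain
\[
 |F_f(r,\sigma)-F_f(r,1)|\le C(1-\sigma^2)(1+r)^{p-2},
\]
by \eqref{dens} if $\sigma^2\ge\frac12$ and directly otherwise. For $r\le1$ this bound needs only the growth of $f$. By \eqref{rep},
\begin{equation}\label{rep2}
 R_f(x)=\int_0^x\Bigl(\log\frac xr\Bigr)^{\alpha-1}D_f(r)\drr+O(x^{p-2}).
\end{equation}
By \eqref{shift} and \eqref{Dtail}, this is $o(x^p)$. If $\beta>1$, the range $r>\sqrt x$ contributes $O(x^{-\delta})$, and \eqref{exp} follows from \eqref{w} and dominated convergence. If also $\alpha=1$, then
$R_f(x)-c(f)=-\int_x^\infty D_f(r)\,dr/r+O(x^{p-2})$. For $\omega>0$ this is asymptotic to a positive multiple of $x^{p-2}\log x$.
\end{proof}

\section{Basic estimates}\label{S5}

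For $\beta>1$, one half of the first expansion in \eqref{exp} holds uniformly in $\FF_M$.

\begin{lemma}\label{Lupper}
Let $\beta>1$. For $f\in\FF_M$, the number $c(f)\in[-\infty,\infty)$ is well defined, and
\begin{equation}\label{upper}
 R_f(x)\le L^{\alpha-1}c_x(f)+Cx^{-\delta},\qquad c_x(f)\le C\qquad\text{for }x\ge e .
\end{equation}
If $f_k\in\FF_M$, $f_k\rightharpoonup f$ and $x_k\to\infty$, then
\begin{equation}\label{usc}
 \limsup_kc(f_k)\le c(f),\qquad\limsup_kc_{x_k}(f_k)\le c(f).
\end{equation}
\end{lemma}

\begin{proof}
The law $\mu$ of $re_1+\sigma Z$ has relative entropy $\operatorname{Ent}(\mu|\gamma_n)\le r^2/2+n\log(1/\sigma)$. The inequality $\int g\,d\mu\le\log\int e^g\,d\gamma_n+\operatorname{Ent}(\mu|\gamma_n)$ therefore gives
\begin{equation}\label{ent}
 \E|f(re_1+\sigma Z)|^\beta\le\tfrac12r^2+\log M+n\log(1/\sigma).
\end{equation}
By concavity of $s\mapsto s^{1/\beta}$,
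\[
 F_f(r,\sigma)-h(r)\le Cr^{p-2}\bigl(1+\log(1/\sigma)\bigr).
\]
Thus the range $r>\sqrt x$ contributes at most $Cx^{p/2-1}L^\alpha$ to \eqref{rep}. For $r\le\sqrt x$ and $\sigma^2=1-r^2/x^2$, H\"older's inequality, \eqref{dens} and \eqref{ent} give
$|F_f(r,\sigma)-F_f(r,1)|\le Cx^{p/2-2}r^2$. Replacing $\sigma$ by $1$ in this range costs at most $Cx^{p/2-1}L^\alpha$. This proves the first inequality in \eqref{upper}.

Together with \eqref{shift}, our bound shows that $D_f(r)\le C\min\{r,r^{p-2}\}$. Also, $D_{f_k}\to D_f$ pointwise. The remaining assertions follow from \eqref{w} and Fatou's lemma.
\end{proof}

For $\beta\le1$ we estimate moments instead. If $\beta<1$, set $\kappa=(1-\beta)^{-\alpha}>1$.

\begin{proposition}\label{Pmom}
Let $\beta\le1$. Let $a=(\kappa-1)/2$ if $\beta<1$, and let $a>0$ be arbitrary if $\beta=1$. Then every admissible $u$ satisfies
\[
 \int_{\R^n}\exp^\beta(\theta_*|u|)(1+|u|)^{\beta a}\,d\gamma_n\le C(\alpha,\beta,M,a).
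\]
\end{proposition}

\begin{proof}
No constant in this proof depends on $n$. Define $\rho_g(k)=(e/k)^k\int|g|^{k\beta}\,d\gamma_n$ for real $k\ge1$. By Laplace's method, for $j\ge0$ and $k_0\ge1$,
\begin{equation}\label{lap}
 \int_{k_0}^\infty k^{j-1/2}(es/k)^k\,dk\sim\sqrt{2\pi}\,s^je^s\qquad\text{as }s\to\infty .
\end{equation}
It therefore suffices to bound $\int_{k_0}^\infty k^{a-1/2}\rho_{\theta_*u}(k)\,dk$, with $k_0=\max\{p,e^2\}$.

Let $f=(-\lgn)^\alpha u$. Since $\exp^\beta\le\Exp^\beta+C$ and $(es/k)^k\le e^s$, we have $\rho_f\le C$. By \eqref{lap}, also $\int_1^\infty k^{-1/2}\rho_f(k)\,dk\le C$. Set $v(s)=s^{1/2}\rho_f(s+p)+1/s$ for $s\ge1$, and $v(s)=s$ for $0<s<1$. Then
\[
 \int_0^\infty v(s)\,\frac{ds}s\le C,\qquad|\log v(s)|\le C(1+\log s)\quad\text{for }s\ge1 .
\]
For $s\ge1$ it follows that
\[
 \|f\|_{\beta s+2}\le\Bigl(\frac{s+p}e\Bigr)^{1/\beta}\exp\frac{\log v(s)-\frac12\log s}{\beta s+2}
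 \le\Bigl(\frac se\Bigr)^{1/\beta}\Bigl(1+\frac{\log v(s)-\frac12\log s+C}{\beta s}\Bigr).
\]
Let $k\ge k_0$ and $\tau=\frac12\log k$. For $t\le\tau$, \eqref{hyper} gives $\|P_tf\|_{k\beta}\le\|f\|_{\beta s+2}$ with $s=ke^{-2t}$. For $t>\tau$ it gives $\|P_tf\|_{k\beta}\le\|P_{t-\tau}f\|_2\le Ce^{\tau-t}$. Minkowski's inequality and \eqref{medbound} yield
\[
 \theta_*\|u\|_{k\beta}\le\Bigl(\frac ke\Bigr)^{1/\beta}\Bigl(1+\frac{X(k)}{k\beta}\Bigr),
 \qquad\text{whence}\qquad\rho_{\theta_*u}(k)\le e^{X(k)},
\]
where
\[
 X(k)=\int_0^\tau W(t)\bigl[\log v(ke^{-2t})-(\tau-t)+C\bigr]dt+Ck^{1-1/\beta}\tau^\alpha,\qquad
 W(t)=\frac{p^\alpha t^{\alpha-1}e^{-(p-2)t}}{\Gamma(\alpha)} .
\]
Note that $W\log v\le v+W\log W$ and $\int_0^\infty v(ke^{-2t})\,dt\le C$.

If $\beta=1$, these facts give
\[
 X(k)\le-\frac{2^\alpha\tau^{\alpha+1}}{\Gamma(\alpha+2)}+C\tau^\alpha(1+\log\tau).
\]
So $\rho_{\theta_*u}$ decays faster than any power, uniformly in $u$, as required.

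If $\beta<1$, then $\int_0^\infty W=\kappa$, and $X(k)\le Y(k)-\kappa\tau+C$, where
$Y(k)=\int_0^\infty W(t)\log v(ke^{-2t})\,dt\le C$. Since $\kappa>1$, Jensen's inequality gives
\[
 e^{Y(k)}\le Ce^{Y(k)/\kappa}\le C\int_0^\infty W(t)v(ke^{-2t})\,dt .
\]
As in the proof of the Carleman--Knopp inequality, Fubini's theorem now yields
\[
 \int_{k_0}^\infty k^{\kappa/2-1}\rho_{\theta_*u}(k)\,dk\le C\int_{k_0}^\infty e^{Y(k)}\,\frac{dk}k\le C\int_0^\infty v(s)\,\frac{ds}s\le C .\qedhere
\]
\end{proof}

The only property of the semigroup used in this proof is \eqref{hyper}. The proposition thus holds for every symmetric Markov semigroup on a probability space that satisfies \eqref{hyper}.

\section{Sharpness: the extremal profiles}\label{S6}

In this section $\beta>1$. Let $A(t)=e^{|t|^\beta}$, and let $b$ be the inverse of the odd increasing function $A'/\beta$. Equation \eqref{EL} reads $f_{\m,\lambda}=b(\lambda(K_{\m}-\nu))$. For $s>0$, the number $\tau=b(s)^\beta$ solves
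\begin{equation}\label{b}
 \tau+(1-\tfrac1\beta)\log\tau=\log s .
\end{equation}
Hence $\tau\le\max\{1,\log s\}$, $\tau\ge\frac12\log s$ for $s\ge e$, and $\tau$ is a $1$-Lipschitz function of $\log s$.

Both kernels satisfy $K_{\m}(y)\sim1/(y\phi(y))$ as $y\to+\infty$, and $|K_{\m}(y)|\le C|y|$ for $y\le0$. Differentiation shows that
\begin{equation}\label{K}
 K_{\mv}(y)=\int_0^\infty(e^{ry}-1)e^{-r^2/2}\drr .
\end{equation}
The mean value of $b(\lambda(K_{\m}-\nu))$ is continuous in $(\lambda,\nu)$, and decreases strictly from $+\infty$ to $-\infty$ as $\nu$ increases. So $\nu$ is uniquely determined and continuous in $\lambda$. By \eqref{b}, $f_{\m,\lambda}$ is a non-decreasing profile of index $3-p>1$, with constants locally uniform in $\lambda$. In particular, $M_{\m}(\lambda)=\int A(f_{\m,\lambda})\,d\gamma_1$ is finite. The potential $T_\alpha f_{\m,\lambda}$ is non-decreasing, so its median is its value at $0$.

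\begin{lemma}\label{Lmed}
If $f=f_{\mv,\lambda}$, then $\nu>0$ and $T_\alpha f(0)<0$ for every $\alpha>0$.
\end{lemma}

\begin{proof}
The sum $f(y)+f(-y)$ has the sign of $K_{\mv}(y)+K_{\mv}(-y)-2\nu$. By \eqref{K}, this expression increases strictly from $-2\nu$ on $[0,\infty)$. Since $\mv(f)=0$, we get $\nu>0$, and the sum changes sign once, from negative to positive, at some $\xi>0$. For $\sigma<1$, the density $\varrho$ of $\sigma Z$ with respect to $\gamma_1$ decreases strictly in $|y|$. Therefore
\[
 \E f(\sigma Z)=\int_0^\infty\bigl(f(y)+f(-y)\bigr)\bigl(\varrho(y)-\varrho(\xi)\bigr)\,d\gamma_1<0 .
\]
Thus $P_tf(0)<0$ for every $t>0$.
\end{proof}

Put $c_{\mv}(f)=c(f)$ in any dimension, and $c_{\med}(f)=c(f)-T_1f(0)$ in dimension one.

\begin{proposition}\label{Pvar}
Let $f\in\FF_M$, with $n=1$ if $\m=\med$. For every $\lambda>0$,
\begin{equation}\label{var}
 \beta\lambda\bigl(c_{\m}(f)-c_{\m}(f_{\m,\lambda})\bigr)\le\int_{\R^n}A(f)\,d\gamma_n-M_{\m}(\lambda),
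\end{equation}
with equality only if $f=f_{\m,\lambda}$. The functions $c_{\m}(f_{\m,\lambda})$ and $M_{\m}(\lambda)$ are continuous and strictly increasing in $\lambda$, and $M_{\m}(0^+)=1$. The first of them equals the limit in \eqref{crit} and has exactly one zero. Finally, $1<M_{\med}<M_{\mv}$.
\end{proposition}

\begin{proof}
Write $f_\lambda=f_{\m,\lambda}$ and $g=f-f_\lambda$. By strict convexity of $A$,
\begin{equation}\label{conv}
 \beta\lambda(K_{\m}-\nu)g\le A(f)-A(f_\lambda),
\end{equation}
with strict inequality where $g\ne0$. As $H\in L^2(\gamma_1)$, it follows that $(gK_{\mv})_+$ is integrable. The integrand in \eqref{K} has the sign of $y$ for all $r$. So Fubini's theorem applies in \eqref{shift} and gives $c(f)-c(f_\lambda)=\int gK_{\mv}\,d\gamma_n\in[-\infty,\infty)$. By \eqref{ode},
\begin{equation}\label{diff}
 c_{\m}(f)-c_{\m}(f_\lambda)=\int_{\R^n}gK_{\m}\,d\gamma_n .
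\end{equation}
Integrating \eqref{conv} proves \eqref{var} and the equality case.

For $\lambda<\lambda'$, let $\Delta c$ and $\Delta M$ be the increments of the two functions. Two applications of \eqref{var} give $\beta\lambda\,\Delta c<\Delta M<\beta\lambda'\Delta c$. Hence both increments are positive. Continuity follows by dominated convergence.

Take \eqref{example} for $f$ in \eqref{var}, use $c_{\m}(f_\lambda)\le c_{\m}(f_1)$ for $\lambda\le1$, and let $\lambda\to0$ and then $R\to\infty$. This gives $M_{\m}(0^+)=1$. Thus $f_\lambda\rightharpoonup0$ as $\lambda\to0$. Since $c(0)=-\infty$, \eqref{usc} shows that $c_{\m}(f_\lambda)\to-\infty$. Next, by \eqref{diff}, the function $f=f_1+j\sgn(y)\chi_{\{|y|<1\}}$ has $c_{\m}(f)>0$ for large $j$. With this $f$, \eqref{var} shows that $c_{\m}(f_\lambda)>0$ for large $\lambda$. So there is exactly one zero.

For $v=T_1f_\lambda$, \eqref{ode} and integration by parts give
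\[
 v(x)-v(0)=\int_{-\infty}^xf_\lambda K_{\med}\,d\gamma_1+K_{\med}(x)\int_x^\infty f_\lambda\,d\gamma_1\qquad\text{for }x>0.
\]
The last term is $O(x^{p-2})$, and $v(x)-h(x)/p\to c(f_\lambda)$ by Lemma~\ref{Lexp}. Together with the second identity in \eqref{ode}, this identifies the limit in \eqref{crit} with $c_{\m}(f_\lambda)$.

Finally, $c_{\med}(f_{\mv})=-T_1f_{\mv}(0)>0$ by Lemma~\ref{Lmed}. Hence \eqref{var}, with $\m=\med$ and $f=f_{\mv}$, gives $M_{\mv}>M_{\med}$.
\end{proof}

Note that $d_\beta=d(f_{\mv})$ and $d'_\beta=d_\beta+T_2f_{\mv}(0)$. At the threshold, $f_{\mv}$ is extremal also to the next order.

\begin{proposition}\label{Pthr}
If $M=M_{\mv}$, then
\[
 \sup_{f\in\FF_M}c_x(f)=-\frac{(\alpha-1)d_\beta+o(1)}L\qquad\text{as }x\to\infty .
\]
\end{proposition}

\begin{proof}
Write $K=K_{\mv}$ and $f_*=f_{\mv}=b(\lambda(K-\nu))$. Set
\begin{gather*}
 K_x(y)=\int_0^\infty w_x(r)(e^{ry}-1)e^{-r^2/2}\drr,\qquad g_x=b(\lambda(K_x-\nu)),\\
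 E_x=\beta\lambda(K_x-\nu)(g_x-f_*)-A(g_x)+A(f_*).
\end{gather*}
The value $g_x$ maximizes $s\mapsto\beta\lambda(K_x-\nu)s-A(s)$. Hence $E_x\ge0$ and, for $f\in\FF_M$,
\[
 \beta\lambda\bigl(c_x(f)-c_x(f_*)\bigr)=\beta\lambda\int_{\R^n}(f-f_*)K_x\,d\gamma_n\le\int_\R E_x\,d\gamma_1 .
\]
By \eqref{exp}, it suffices to show that $L\int E_x\,d\gamma_1\to0$. Convexity of $A$ gives
\begin{equation}\label{Ex}
 E_x\le\beta\lambda(K_x-K)(g_x-f_*).
\end{equation}
By \eqref{w}, $L|K_x-K|\le CN$, where
\begin{equation}\label{N}
 N(y)=\int_0^\infty(1+|\log r|)^{\alpha+1}|e^{ry}-1|e^{-r^2/2}\drr\le
 \begin{cases}C(1+|y|)&\text{if }y\le2,\\ C(\log y)^{\alpha+1}/(y\phi(y))&\text{if }y>2.\end{cases}
\end{equation}
In particular, $g_x\to f_*$ and $LE_x\to0$ pointwise.

On $[1,\sqrt x]$, the weight $w_x$ lies between two positive constants. Hence $K_x\le CK$ for $y\ge2$, and $K_x\ge K/C$ for $2\le y\le\sqrt x$. For the lower bound, restrict the integral to $r\in[y-1,y]$. By \eqref{b}, there is $y_0$, independent of $x$, such that
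\[
 g_x-f_*\le Cy^{p-2}\quad\text{for }y\ge y_0,\qquad|g_x-f_*|\le Cy^{p-2}\quad\text{for }y_0\le y\le\sqrt x .
\]
By \eqref{Ex}, $LE_x\phi$ is at most $C(1+y^2)\phi$ for $y\le y_0$, and at most $C(\log y)^{\alpha+1}y^{p-3}$ for $y_0\le y\le\sqrt x$. Dominated convergence therefore applies on $\{y\le\sqrt x\}$. For large $x$ and $y>\sqrt x$ we have $0\le K_x-\nu\le CK$, since $K_x$ is increasing. The definition of $E_x$ then gives
\[
 E_x\phi\le\bigl(CKy^{p-2}+A(f_*)\bigr)\phi\le Cy^{p-3}.
\]
The integral over this range is $O(x^{p/2-1})=o(1/L)$.
\end{proof}

It remains to study $d_\beta$ and $d'_\beta$. Applying \eqref{ode} to $T_1f$ gives
\begin{equation}\label{T20}
 T_2f(0)=\int_\R fJ_0\,d\gamma_1,\qquad J_0=T_1(H-\mv(H))\in L^2(\gamma_1).
\end{equation}

\begin{lemma}\label{Lsign}
Let $\eps=2-p$. As $\beta\to1^+$, one has $d_\beta\sim d'_\beta\sim-\eps^{-3}$ and $\log M_{\mv}\sim1/\eps$. As $\beta\to\infty$, one has $d_\beta\sim d'_\beta\sim e/(2p^2)$ and $\log\log M_{\mv}\sim\beta$.
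\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $K=K_{\mv}$ and $f=f_{\mv,\lambda}$, with $\ell=\log\lambda\ge1$. We first check that $\nu\le C$. If $\nu\ge1$, then \eqref{b} gives $f\le-\frac12\ell^{1/\beta}$ on $(-\infty,0)$, and $f\le\ell^{1/\beta}(1+\log K)$ on $\{K>\nu\}$. Since $\mv(f)=0$, we get $\frac14\le\int_{\{K>\nu\}}(1+\log K)\,d\gamma_1$, which bounds $\nu$.

As $0<\nu\le C$, \eqref{b} now yields $|f(y)|^\beta\le C(\ell+y^2)$ on $\R$. For $y\ge y_0$, with $y_0$ absolute, it also yields
\begin{equation}\label{unif}
 f(y)^\beta=\tfrac12y^2+\ell-\log y-\tfrac\eps2\log(\ell+y^2)+O(1),\qquad f(y)^\beta\ge(\ell+y^2)/C .
\end{equation}
Integration gives $\lambda/(C\ell)\le M_{\mv}(\lambda)\le C\lambda/\eps$. Also, $\|f\|_2\le C\ell^{1/\beta}$, so $|T_2f(0)|\le C\ell^{1/\beta}$. By Taylor's formula for $h$,
\begin{equation}\label{Dloc}
 D_f(r)=\E\bigl[(f-h)(r+Z)\chi_{\{|Z|\le r/2\}}\bigr]+O(r^{-\eps}+\ell^{1/\beta}r^{-2})\qquad\text{for }r\ge2y_0 .
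\end{equation}
From these facts and \eqref{shift},
\begin{equation}\label{Ddom}
 \begin{aligned}
 |D_f(r)+h(r)|&\le C\ell^{1/\beta}r&&\text{for }r\le1,\\
 |D_f(r)|&\le C\min\bigl\{(\ell+r^2)^{1/\beta},\ r^{-\eps}(\ell+\log r)\bigr\}&&\text{for }r\ge1 .
 \end{aligned}
\end{equation}

Let $\beta\to1^+$ and $\eps\ell\to k\in(0,\infty)$. By \eqref{unif}--\eqref{Ddom}, $\eps D_f(e^{s/\eps})$ tends to $(k-s)e^{-s}$ for $s>0$ and to $0$ for $s<0$. It is dominated by a multiple of $(1+|s|)e^{-|s|}$. Therefore
\[
 \eps^2c(f)\to k-1,\qquad\eps^3d(f)\to k-2 .
\]
Since $c(f_{\mv,\lambda})$ increases with $\lambda$, the parameter of $f_{\mv}$ satisfies $\eps\ell\to1$. The first group of assertions follows.

Let $\beta\to\infty$ and $\ell^{1/\beta}\to k\in(1,3)$. Then $D_f(e^{s/p})$ tends to $(k-e^s)_+$ for $s>0$ and to $-e^s$ for $s<0$. It is dominated by $Ce^{-|s|}$: use the first entry of the minimum in \eqref{Ddom} for $0<s<2$, and the second for $s\ge2$. Therefore
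\[
 p\,c(f)\to k(\log k-1),\qquad p^2d(f)\to1+\int_0^{\log k}s(k-e^s)\,ds .
\]
The parameter of $f_{\mv}$ thus satisfies $\ell^{1/\beta}\to e$. For $k=e$ the last limit equals $e/2$, and the second group of assertions follows.
\end{proof}

\begin{lemma}\label{Lan}
The functions $\beta\mapsto d_\beta$ and $\beta\mapsto d'_\beta$ are real analytic on $(1,\infty)$.
\end{lemma}

\begin{proof}
Let $K=K_{\mv}$ and $f=b(\lambda(K-\nu))$, where $(\beta,\lambda,\nu)$ now varies freely near the parameters $(\beta_0,\lambda_0,\nu_0)$ of some $f_{\mv}$. By \eqref{b}, $|f|=e^{v/\beta}$, where
\[
 e^v+\eta v=\zeta,\qquad\eta=1-1/\beta,\qquad\zeta=\log(\lambda|K-\nu|).
\]
The solution $v$ extends holomorphically to $|\beta-\beta_0|<\epsilon$, $|\operatorname{Im}\zeta|<\epsilon$ for some $\epsilon>0$. There, uniformly, $v=\zeta/\eta+o(1)$ as $\operatorname{Re}\zeta\to-\infty$, and $e^v=\zeta-\eta\log\zeta+o(1)$ as $\operatorname{Re}\zeta\to+\infty$. Indeed, at the two ends one applies the contraction principle to $v\mapsto(\zeta-e^v)/\eta$ on $|v-\zeta/\eta|\le1$, and to $\tau\mapsto\zeta-\eta\log\tau$ on $|\tau-\zeta|\le|\zeta|/2$. The implicit function theorem covers the remaining compact range.

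Let $\bar h(y)=\sgn(y)h(y)$. Let $J$ be one of the functions $1$, $K$, $J_0$ and
\[
 J_1(y)=\int_0^\infty(e^{ry}-1)e^{-r^2/2}\log r\drr .
\]
All of them are analytic on $(0,\infty)$; for $J_0$ this follows from its differential equation. We claim that $\int(f-\bar h)J\,d\gamma_1$ is analytic in $(\beta,\lambda,\nu)$. Fix a small interval $(y_-,y_+)\subset(0,\infty)$ around $K^{-1}(\nu_0)$. Outside it, the integrand extends holomorphically in the parameters. It has an integrable majorant, by \eqref{N} and since $f-\bar h$ is $O(y^{\operatorname{Re}p-2}\log y)$ at $+\infty$ and $O(y^2)$ at $-\infty$. Inside the interval, split the integral at $\xi=K^{-1}(\nu)$ and substitute $y=\xi+t(y_\pm-\xi)$ with $0<t<1$. Then $\zeta-\log t$ is bounded and holomorphic in the parameters, uniformly in $t$, and so is the new integrand. This proves the claim.

The function $D_{\bar h}(r)$ is holomorphic in $p$ for $0<\operatorname{Re}p<2$. Locally uniformly in $p$, it is $O(r+r^{\operatorname{Re}p})$ at $0$ and $O(r^{\operatorname{Re}p-2})$ at infinity. So $c(\bar h)$ and $d(\bar h)$ are analytic in $\beta$. By Fubini's theorem, $f_{\mv}$ is characterized by the analytic equations
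\[
 \int_\R(f-\bar h)\,d\gamma_1=0,\qquad c(\bar h)+\int_\R(f-\bar h)K\,d\gamma_1=0 .
\]
We may differentiate under the integral sign, because $K'>0$, $b$ is locally absolutely continuous, and $b'(s)=O(s^{-1}(\log s)^{1/\beta-1})$ as $s\to\infty$. The Jacobian matrix with respect to $(-\lambda\nu,\lambda)$ is the Gram matrix of $1$ and $K$ for the measure $b'(\lambda(K-\nu))\,d\gamma_1$, which is invertible. Hence the parameters of $f_{\mv}$ are analytic in $\beta$. The lemma follows from \eqref{T20} and the identity $d_\beta=d(\bar h)+\int(f_{\mv}-\bar h)J_1\,d\gamma_1$.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}\label{S7}

For $\beta>1$ and $\theta=\theta_*$ we use two criteria. Let
\[
 G(x)=\sup_uu(xe_1)-h(x)/\theta_*,
\]
where the supremum is over admissible $u$. By symmetry, $|u(z)|\le h(|z|)/\theta_*+G(|z|)$ for all such $u$.
\begin{enumerate}
\item[(H)] \emph{If $G(x)\le-(\log x)^{-2}$ for large $x$, then the integrands in \eqref{main} have a common integrable majorant.} Indeed, for large $x=|z|$,
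\[
 (\theta_*|u(z)|)^\beta\le\tfrac12x^2-\theta_*h(x)^{\beta-1}(\log x)^{-2},
\]
and Lemma~\ref{Lcomp} applies on balls.
\item[(F)] \emph{If an admissible function of one variable satisfies $u(x)\ge h(x)/\theta_*$ for large $x$, then its integral in \eqref{main} diverges.} Indeed, the integrand is then at least $e^{x^2/2}$ for large $x$.
\end{enumerate}
By \emph{testing with} a profile $f\in\FF_M$ we mean taking $u=T_\alpha f-\m(T_\alpha f)$ and applying Lemma~\ref{Lexp}.

\begin{proof}[Proof of Theorem~\ref{T1}]
If $\theta>\theta_*$, test with \eqref{example}. Then $\theta u(x)\ge h(x)$ for large $x$, and the integral diverges, for every $\beta>0$. The positive assertion of Part 1 is contained in Proposition~\ref{Pmom}. From now on, let $\beta>1$.

By \eqref{upper} and \eqref{medbound}, $G(x)\le CL^\alpha$. This gives a common integrable majorant when $\theta<\theta_*$, and proves (2.i). Now let $\theta=\theta_*$.

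\emph{Case 1: $\m=\mv$, or $\alpha>1$.} By \eqref{medbound}, $\m(T_\alpha f)=o(L^{\alpha-1})$ uniformly in $\FF_M$. If $M<M_{\mv}$, then \eqref{var}, with the parameter $\lambda$ of $f_{\mv}$, gives
\[
 \sup_{\FF_M}c\le\frac{M-M_{\mv}}{\beta\lambda}<0 .
\]
Weak compactness and \eqref{usc} imply that $\limsup_{x\to\infty}\sup_{\FF_M}c_x<0$. By \eqref{upper}, $G(x)\le-L^{\alpha-1}/C$ for large $x$, and (H) applies. If $M>M_{\mv}$, Proposition~\ref{Pvar} provides $f_{\mv,\lambda}\in\FF_M$ with $c(f_{\mv,\lambda})>0$. Testing with it gives (F).

In this case and in (2.i), the upper bounds used only that $|u|\le|T_\alpha f|+C_0$. Here $C_0=0$ if $\m=\mv$, and $C_0$ is the constant in \eqref{medbound} otherwise. Lemma~\ref{Lsym}(i), with $\Psi(s)=\exp^\beta(\theta(|s|+C_0))$, shows that the bound obtained for $n=1$ holds for every $n$.

\emph{Case 2: $\m=\med$ and $\alpha=1$.} Let $M<M_{\med}$. By Lemma~\ref{Lsym}(ii), it suffices to consider the functions $T_1f-T_1f(0)$ with $n=1$ and $f\in\FF_M$. This class has the same symmetries as the admissible one, so (H) is available for it. By \eqref{var}, $\sup_{\FF_M}c_{\med}<0$. Since $f\mapsto T_1f(0)$ is weakly continuous, Lemma~\ref{Lupper} gives
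\[
 \limsup_{x\to\infty}\ \sup_{f\in\FF_M}\bigl(T_1f(x)-T_1f(0)-h(x)/\theta_*\bigr)<0 ,
\]
and (H) applies. The resulting bound does not depend on $n$.

If $M\ge M_{\med}$, test with $f_{\med}$. By the last assertion of Lemma~\ref{Lexp},
$u(x)-h(x)/\theta_*>c_{\med}(f_{\med})=0$ for large $x$. So (F) applies.

\emph{Case 3: $\m=\med$ and $\alpha<1$.} Given $M>1$, choose $\lambda$ so small that $f=f_{\mv,\lambda}\in\FF_M$, and test with $f$. By \eqref{exp}, $R_f(x)\to0$. Hence $u(x)-h(x)/\theta_*\to-T_\alpha f(0)$, which is positive by Lemma~\ref{Lmed}. So (F) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Testing with $f_{\mv}$ gives
\begin{equation}\label{test}
 u(x)-\frac{h(x)}{\theta_*}=-\frac{(\alpha-1)d_\beta+o(1)}{\Gamma(\alpha)}L^{\alpha-2}-\m(T_\alpha f_{\mv}).
\end{equation}
The right-hand side is positive for large $x$ in each case where failure is asserted; for (iii), use Lemma~\ref{Lmed}. So (F) proves all the negative assertions.

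In the setting of (i), $\m(T_\alpha f)=o(L^{\alpha-2})$ uniformly in $\FF_M$. By \eqref{upper} and Proposition~\ref{Pthr},
\[
 \Gamma(\alpha)G(x)\le-\bigl((\alpha-1)d_\beta+o(1)\bigr)L^{\alpha-2}.
\]
Hence (H) applies if $(\alpha-1)d_\beta>0$.

In the setting of (ii), choose $x_k\to\infty$ and $f_k\in\FF_M$ such that $f_k\rightharpoonup f$ and
\[
 R_{f_k}(x_k)-\med(T_2f_k)\to\limsup_{x\to\infty}G(x).
\]
By \eqref{test}, this limit is not $-\infty$. Then \eqref{upper} and \eqref{usc} give $c(f)\ge0$. The equality case in \eqref{var} forces $f=f_{\mv}$, so $\med(T_2f_k)\to T_2f_{\mv}(0)$ by Lemma~\ref{Lcomp}. Now \eqref{upper} and Proposition~\ref{Pthr} yield $\limsup G\le-d'_\beta$. Hence (H) applies if $d'_\beta>0$.

The final assertion follows from Lemmas~\ref{Lsign} and~\ref{Lan}.
\end{proof}

\section{Improved inequalities and existence of maximizers}\label{S8}

For $\beta<1$, the power in Proposition~\ref{Pmom} is optimal in the following strong sense.

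\begin{theorem}[Optimal improved integrability]\label{T4}
Let $n\ge1$, $\alpha>0$, $\beta\in(0,1)$, $M>1$ and $\kappa=(1-\beta)^{-\alpha}$. Let $\psi\colon[0,\infty)\to[0,\infty)$ be non-decreasing. Then
\[
 \sup_u\int_{\R^n}\exp^\beta(\theta_*|u|)\,\psi(|u|)\,d\gamma_n<\infty,
\]
the supremum being over admissible $u$, if and only if $\psi(t)=O(t^{\beta(\kappa-1)/2})$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{Pmom}. For necessity, let $R$ be large, and set
\[
 \Lambda=\log\frac{4R}{M-1},\qquad f(y)=\sgn(y)\bigl(\tfrac12y^2-\Lambda\bigr)_+^{1/\beta}\chi_{\{|y|\le4R\}} .
\]
Then $f\in\FF_M$, and $u=T_\alpha f$ is odd, hence admissible for both normalizations. By convexity, $f\ge g:=h-\frac\Lambda\beta h^{1-\beta}$ on $(0,4R]$. For $1\le r\le2R$ and $z\in\R$ we have
\[
 f(r+z)\ge g(r)+g'(r)z-C(r^{p-2}+\Lambda r^{p-4})(1+|z|)^p,
\]
with $C$ independent of $R$. This follows from Taylor's formula if $|z|\le r/2$, and from $|f|\le h$ and $p>2$ otherwise. Thus $F_f(r,\sigma)\ge g(r)-C(r^{p-2}+\Lambda r^{p-4})$ for these $r$. Also $F_f(r,\sigma)\ge0$ for every $r>0$, since $f$ is odd and nonnegative on $(0,\infty)$. By \eqref{rep},
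\[
 u(x)\ge p^{-\alpha}h(x)-(p-2)^{-\alpha}\tfrac\Lambda\beta h(x)^{1-\beta}-Cx^{p-2}\qquad\text{for }R\le x\le2R .
\]
Hence $(\theta_*u(x))^\beta\ge x^2/2-\kappa\Lambda-C$ there. The integral over $[R,2R]$ is therefore at least $R^{1-\kappa}\psi(R^p/C)/C$. If this stays bounded as $R\to\infty$, then $\psi(t)=O(t^{(\kappa-1)/p})$.
\end{proof}

For $\alpha=1$ the optimal growth is $t^{\beta^2/(2-2\beta)}$. This corrects Theorem~8.1 in the arXiv version of \cite{CMP}, which allows every power below $5\beta^2/(2-2\beta)$. The difference comes from the second term in Lemma~4.3 there, whose sign should be positive in view of Lemma~4.1 there. The statements of the main theorems of \cite{CMP} are not affected.

\begin{proof}[Proof of Theorem~\ref{T3}]
In each case under consideration, the functions $\exp^\beta(\theta|u|)$ with $u$ admissible are uniformly integrable. For $\beta\le1$ this follows from Proposition~\ref{Pmom}. For $\beta>1$ it follows from the majorants found in Section~\ref{S7}, combined with Lemma~\ref{Lsym}(ii) in Case 2.

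Let $u_k=T_\alpha f_k-\m(T_\alpha f_k)$ be a maximizing sequence. Along a subsequence, $f_k\rightharpoonup f\in\FF_M$. By Lemma~\ref{Lcomp}, $u_k$ converges pointwise to the admissible function $u=T_\alpha f-\m(T_\alpha f)$. By Vitali's theorem, $u$ attains the supremum.
\end{proof}

\end{document}
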